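# Balloon graphs are uniformly least reliable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, among connected simple graphs with $n$ vertices and $m$ edges, the balloon graph has the smallest all-terminal reliability at every edge probability. This settles a conjecture going back to Boesch, Satyanarayana and Suffel (1990). More strongly, the balloon minimizes every coefficient of the Tutte specialization $T_G(1,y)$, and we determine all graphs that attain the minimum polynomial. We also show that the proposed extension to the two-variable Tutte polynomial is false. The main step resembles the symmetrized burning procedure of Gaydarov and Hopkins.

## 1. Introduction

Let $\mathcal C_{n,m}$ be the set of connected simple graphs with $n$ vertices and $m$ edges, and let $g=m-n+1$ be their cycle rank. Let $N_i(G)$ count the connected spanning subgraphs of $G$ with $i$ edges. If each edge survives independently with probability $p$, then $G$ stays connected with probability
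$$\operatorname{Rel}(G,p)=\sum_i N_i(G)\,p^i(1-p)^{m-i}.$$
Write $T_G$ for the Tutte polynomial, and define $J(G)$ and the numbers $h_i(G)$ by
$$J(G)=T_G(1,y)=\sum_i N_i(G)(y-1)^{i-n+1}=\sum_{i=0}^{g}h_i(G)\,y^{g-i}.$$
Substituting $y=1/(1-p)$ gives
$$\operatorname{Rel}(G,p)=p^{n-1}\sum_{i=0}^g h_i(G)(1-p)^i. \tag{1}$$

Every $g\ge1$ can be written uniquely as $g=\binom{k-1}{2}+j-1$ with $2\le j\le k$. Let $L_g$ consist of a complete graph $K_k$ and one further vertex joined to $j$ of its vertices. Put $L_0=K_1$. The *balloon* $L_{n,m}\in\mathcal C_{n,m}$ is obtained from $L_g$ by attaching pendant edges until there are $n$ vertices. Their placement does not affect the Tutte polynomial, and $J(L_{n,m})=J(L_g)$.

The following conjecture goes back to Boesch, Satyanarayana and Suffel [1].

**Conjecture.** For all $G\in\mathcal C_{n,m}$ and $p\in[0,1]$, we have $\operatorname{Rel}(G,p)\ge \operatorname{Rel}(L_{n,m},p)$.

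### Previous results

- Boesch, Satyanarayana and Suffel [1] determined the graphs minimizing the last coefficient $h_g$.
- Petingi, Saccoman and Schoppmann [10] proved the conjecture in the dense range $m\ge\binom{n-1}{2}+2$.
- Bogdanowicz [2] proved that the balloon minimizes the number of spanning trees $\sum_i h_i$ for all $n,m$, and found all minimizers. This governs the limit $p\to0$.
- The balloon has the largest possible number of bridges, so it minimizes $h_1$; see [11].
- Kelmans [7] and Satyanarayana, Schoppmann and Suffel [12] showed that a compression operation does not increase reliability. Kahl [5] extended this to the Tutte polynomial. These results reduce the problem to threshold graphs.

Romero [11, §3.2] lists the general conjecture as open, together with a stronger problem. Following [5, 6], for $G,H\in\mathcal C_{n,m}$ write $H\le_T G$ if
$$T_G-T_H=(x+y-xy)P(x,y)$$
for a polynomial $P$ with nonnegative coefficients. The stronger problem asks whether the balloon is always *Tutte-minimum*, meaning that $L_{n,m}\le_T G$ for all $G\in\mathcal C_{n,m}$.

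### New results

We settle both problems.

**Theorem 1.** *For every $G\in\mathcal C_{n,m}$ and every $i$,*
$$h_i(G)\ge h_i(L_{n,m}).$$
*Equality holds for all $i$ if and only if contracting the bridges of $G$ gives $L_g$.*

By (1), the conjecture follows, with strict inequality for every $0<p<1$ outside the stated equality case. Expanding in powers of $y-1$ also gives $N_i(G)\ge N_i(L_{n,m})$ for every $i$.

The number $h_i(G)$ counts the $G$-parking functions of sum $i$. So a connected simple graph of cycle rank $\binom k2$ has at least as many parking functions of each sum as there are classical parking functions of length $k$ with that sum.

**Theorem 2.** *There is a constant $g_0$ such that $\mathcal C_{n,m}$ has no Tutte-minimum graph whenever $g_0\le m-n+1\le n-2$.*

### Method

Gaydarov and Hopkins [4] extended the depth-first version [9] of Dhar's burning algorithm [3] to multigraphs. They then symmetrized it by building the multigraph while it burns, so that after relabeling the same multigraph is always built.

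Our main step, a deletion–contraction argument, resembles this procedure. We eliminate vertices attached to a symmetric set, and choose the order of their edges according to what has already been built. After relabeling or compression, the surviving edges always form an initial segment of one fixed sequence (Lemma 5). A single integer then records the state, and comparing two graphs reduces to a polynomial inequality (Lemma 6).

## 2. Tools

From now on, graphs may have loops and parallel edges unless they are called simple. We use the following notation.

- $\omega(a,b)$ is the number of edges joining $a$ and $b$.
- For a multiset $S$ of vertices, $aS$ is the multiset of edges $\{as:s\in S\}$.
- $R*D$ is the graph $R$ with a new vertex joined once to each vertex of the set $D$.
- A vertex is *universal* if it is adjacent to all other vertices.
- $P\succeq Q$ means that $P-Q$ has nonnegative coefficients.
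- $[a]_z=1+z+\dots+z^{a-1}$, with $[0]_z=0$, and $[a]=[a]_y$.

For any graph $G=(V,E)$ with $V\neq\varnothing$, put
$$J(G)=\sum_{A\subseteq E:\ (V,A)\text{ connected}}(y-1)^{|A|-|V|+1}.$$
This is $0$ if $G$ is disconnected. Splitting the sum according to whether $f\in A$ gives
$$J(G)=\begin{cases}J(G-f)+J(G/f)&\text{if $f$ is not a loop},\\ y\,J(G-f)&\text{if $f$ is a loop}.\end{cases} \tag{2}$$
Hence $J(G)\succeq0$, and contracting a bridge does not change $J$.

We use two published results. Let $G$ be connected and loopless, with cycle rank $g$ and a chosen root. A *$G$-parking function* is a map $\pi$ from the non-root vertices to $\mathbb N=\{0,1,\dots\}$ with the following property. Every nonempty set $U$ of non-root vertices contains a vertex $v$ with more than $\pi(v)$ edges to $V\setminus U$. Put $|\pi|=\sum_v\pi(v)$. For any total order on the non-root vertices,
$$J(G)=\sum_{\pi}y^{g-|\pi|}=\sum_{\tau}y^{\kappa(\tau)}\prod_{uv\in \tau}[\omega(u,v)]. \tag{3}$$
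Here $\tau$ runs over the spanning trees of the underlying simple graph. The exponent $\kappa(\tau)$ is the sum of $\omega(\operatorname{parent}(u),v)$ over pairs of non-root vertices such that $u$ is an ancestor of $v$ and $v<u$. The first equality is Merino's theorem [8], stated for parking functions. The second is [4, Theorem 3.1].

**Lemma 3.** *If $f$ is a new edge joining two distinct vertices of $G$, then $J(G+f)\succeq J(G)$ and $J(G+f)\succeq yJ(G)$.*

*Proof.* The first inequality follows from (2). For the second, we may assume that $G$ is connected and loopless. Every $G$-parking function is a $(G+f)$-parking function, and adding $f$ raises the cycle rank by one. Now apply (3). ∎

For distinct vertices $a,b$, say that $a$ *dominates* $b$ if $\omega(a,t)\ge\omega(b,t)$ for all $t\notin\{a,b\}$. We need a multigraph form of the compression inequality of [5, 7, 12]. The technique of deleting and contracting common edges in two graphs at once follows Kahl [5].

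**Lemma 4 (shifting).** *If $a$ dominates $b$ in $R$, and $S$ is a multiset of vertices other than $a,b$, then $J(R+bS)\succeq J(R+aS)$.*

*Proof.* Use induction on the number of edges of $R$, applying (2) to both graphs.

- A loop contributes a common factor $y$.
- Contracting an edge $ab$ makes the two graphs equal, and deleting it preserves domination.
- Deleting or contracting an edge disjoint from $\{a,b\}$ preserves domination.

So we may assume that every edge joins $\{a,b\}$ to one of the remaining vertices $t_1,\dots,t_\ell$.

For any graph of this form, put $\alpha_i=\omega(a,t_i)$ and $\beta_i=\omega(b,t_i)$. Apply (3) with root $a$ and order $t_1<\dots<t_\ell<b$. In a spanning tree, $b$ has some parent $t_i$, and every other $t_h$ is a child of $a$ or of $b$. The exponent $\kappa$ is the sum of $\alpha_h$ over the children $t_h$ of $b$ with $h<i$. Since $[\alpha]+y^\alpha[\beta]=[\alpha+\beta]$, we get
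$$J=\sum_i[\alpha_i][\beta_i]\prod_{h<i}[\alpha_h+\beta_h]\prod_{h>i}\bigl([\alpha_h]+[\beta_h]\bigr).$$
This also holds for disconnected graphs, where both sides vanish. The identity $[\alpha+\beta]-[\alpha]-[\beta]=(y-1)[\alpha][\beta]$ makes the sum telescope:
$$(y-1)J=\prod_i[\alpha_i+\beta_i]-\prod_i\bigl([\alpha_i]+[\beta_i]\bigr).$$

Now let $\alpha_i\ge\beta_i$ be the multiplicities in $R$, and let $t_i$ occur $\gamma_i$ times in $S$. Then
$$(y-1)\bigl(J(R+bS)-J(R+aS)\bigr)=\prod_i\bigl([\alpha_i+\gamma_i]+[\beta_i]\bigr)-\prod_i\bigl([\alpha_i]+[\beta_i+\gamma_i]\bigr).$$
All factors have nonnegative coefficients. The $i$th factor of the first product minus the $i$th factor of the second is $(y-1)y^{\beta_i}[\alpha_i-\beta_i][\gamma_i]$. Changing one factor at a time proves the lemma. ∎

## 3. Symmetrized burning

Let $G$ have at least two vertices, and let $v$ be a vertex without loops whose edges are $f_1,\dots,f_N$. Repeated use of (2) gives
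$$J(G)=\sum_{h=1}^N J\bigl((G-\{f_{h+1},\dots,f_N\})/f_h\bigr). \tag{4}$$
In the language of [4], the edges $f_N,\dots,f_{h+1}$ are burnt, the fire reaches $v$ along $f_h$, and $f_1,\dots,f_{h-1}$ survive. We are free to choose the order of the edges.

Let $K$ be a graph and let $X$ be a set of $r\ge2$ of its vertices. Assume that $X$ is *symmetric* in $K$: every permutation of $X$, extended by the identity, preserves all edge multiplicities.

Fix $c\in X$. List $X\setminus\{c\}$ as $c_1,\dots,c_{r-1}$, and extend the list periodically by $c_{i+r-1}=c_i$. Define the edge multisets
$$W_i=\{cc_1,\dots,cc_i\}\qquad(i\ge0).$$
For a graph $M$ containing $X$, let $M\langle\mu\rangle$ be $M$ with a new vertex joined by $\mu$ edges to each vertex of $X$.

**Lemma 5.**

*(a) For $i\ge0$ and $\mu\ge1$,*
$$J\bigl((K+W_i)\langle\mu\rangle\bigr)\succeq\sum_{t=0}^{\mu-1}\sum_{j=0}^{r-1}y^tJ\bigl(K+W_{i+t(r-1)+j}\bigr),$$
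*with equality when $i=0$.*

*(b) If $D\subseteq X$ and $|D|=d\ge1$, then $J(K*D)=\sum_{j=0}^{d-1}J(K+W_j)$.*

*Proof.* (a) List the edges at the new vertex in $\mu$ rounds. In each round their other endpoints are, in order, $c_{i+1},\dots,c_{i+r-1},c$.

Consider the term $h=tr+j+1$ of (4), where $0\le t<\mu$ and $0\le j<r$. Let $c'$ be the endpoint of $f_h$ in $X$. The graph in this term consists of $K+W_i$ together with

- $t$ loops,
- $t$ edges from $c'$ to each other vertex of $X$, and
- the edges $c'c_{i+1},\dots,c'c_{i+j}$.

Remove the loops, which contribute the factor $y^t$. If $c'=c$, the remaining graph is $K+W_{i+t(r-1)+j}$.

Suppose $c'\ne c$. Then $c$ dominates $c'$ in $K+W_i$, because $X$ is symmetric in $K$ and every edge of $W_i$ meets $c$. Keep the $t$ new edges $cc'$, and use Lemma 4 to shift all other new edges from $c'$ to $c$. The result is again $K+W_{i+t(r-1)+j}$, which proves the inequality. If $i=0$, the transposition of $c$ and $c'$ is an isomorphism between the graphs before and after the shift, so equality holds.

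(b) The term $h=j+1$ of (4) is $K$ plus a star inside $X$ with $j$ distinct leaves. By symmetry, this graph is isomorphic to $K+W_j$. ∎

Let $K^{(\ell)}$ be $K$ with $\ell$ new vertices, each joined once to every vertex of $X$. The set $X$ is still symmetric in $K^{(\ell)}$. Define an additive map $\Phi:\mathbb N[y,z,w]\to\mathbb N[y]$ by
$$\Phi(y^tz^iw^\ell)=y^tJ(K^{(\ell)}+W_i),$$
and put $\theta=yz^{r-1}$. Lemma 5(a) becomes
$$J\bigl((K^{(\ell)}+W_i)\langle\mu\rangle\bigr)\succeq\Phi\bigl(w^\ell z^i[r]_z[\mu]_\theta\bigr),\quad\text{with equality if }i=0. \tag{5}$$

For $P,Q\in\mathbb N[y,z,w]$, write $P\trianglerighteq Q$ if $\Phi(UP)\succeq\Phi(UQ)$ for every monomial $U$. This relation is transitive. It is preserved by addition and by multiplication by elements of $\mathbb N[y,z,w]$, and it is implied by $P\succeq Q$. Lemma 3 and the case $\mu=1$ of (5) give
$$z\trianglerighteq1,\qquad z\trianglerighteq y,\qquad w\trianglerighteq[r]_z. \tag{6}$$

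**Lemma 6.** *For $1\le s\le r-1$,*
$$w^s[s+1]_z\ \trianglerighteq\ \sum_{k=0}^s\binom sk w^{s-k}[k+1]_\theta.$$

*Proof.* For $1\le k\le s+1$, put
$$F_k=\sum_{i=0}^{s-k}\binom{i+k-1}{k-1}z^{\,s+(k-1)(r-1)-i}.$$
Thus $1+F_1=[s+1]_z$ and $F_{s+1}=0$.

Fix $1\le k\le s$ and $0\le j\le s$. Since $j\le r-1$, the coefficient of $z^{s+k(r-1)-j}$ in $[r]_zF_k$ is
$$\sum_{i=0}^{\min(j,s-k)}\binom{i+k-1}{k-1}=\binom{\min(j,s-k)+k}{k}.$$
The terms with $j<s-k$ form $F_{k+1}$. The $k+1$ terms with $s-k\le j\le s$ all have coefficient $\binom sk$. Therefore
$$[r]_zF_k\succeq F_{k+1}+\binom sk\sum_{t=0}^k z^{k(r-1)+t}.$$
By (6), we have $z^{k(r-1)+t}\trianglerighteq z^{t(r-1)}y^t=\theta^t$ for $0\le t\le k$. Using also $w\trianglerighteq[r]_z$, we obtain
$$w^{s-k+1}F_k\ \trianglerighteq\ w^{s-k}F_{k+1}+\binom sk w^{s-k}[k+1]_\theta.$$
Start from $w^s[s+1]_z=w^s+w^sF_1$ and apply this for $k=1,\dots,s$ in turn. ∎

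## 4. Two moves

The first move removes a vertex while preserving simplicity and cycle rank.

**Proposition 7.** *Let $R$ be a simple graph, let $X$ be a set of $r$ universal vertices of $R$, and let $1\le s\le r-1$. Let $B$ be a set of $s$ vertices, each with neighborhood exactly $X$, and let $u$ be a vertex outside $X\cup B$. If $D\subseteq X$ and $|D|=s+1$, then*
$$J(R*D)\succeq J(R+uB).$$

*Proof.* Let $Y=V(R)\setminus(X\cup B)$. Apply (2) to all edges inside $Y$, in the same order in both graphs. At each stage, such an edge is a loop in one graph exactly when it is a loop in the other. Hence $J(R*D)-J(R+uB)$ is a sum of terms
$$y^t\bigl(J(G_0)-J(G_1)\bigr).$$
Here $G_0$ and $G_1$ arise from $R*D$ and $R+uB$ by removing the edges inside $Y$ and merging each block of the same partition of $Y$ into one vertex. It suffices to show $J(G_0)\succeq J(G_1)$.

Each merged vertex is joined to every vertex of $X$ with multiplicity equal to the size of its block. Let $\mu$ be the size of the block containing $u$, and keep the name $u$ for its merged vertex. Let $K$ be the graph induced on $X$ and the other merged vertices. Then $X$ is symmetric in $K$, and
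$$G_0=K^{(s)}\langle\mu\rangle*D,\qquad G_1=K^{(s)}\langle\mu\rangle+uB.$$

Apply Lemma 5(b) to $K^{(s)}\langle\mu\rangle$, in which $X$ is also symmetric, and then apply (5):
$$J(G_0)=\sum_{i=0}^sJ\bigl((K^{(s)}+W_i)\langle\mu\rangle\bigr)\succeq\Phi\bigl([r]_z[\mu]_\theta\,w^s[s+1]_z\bigr).$$

In $G_1$, delete or contract each of the $s$ edges of $uB$. Contracting exactly $k$ of them gives $K^{(s-k)}\langle\mu+k\rangle$. By the equality case of (5),
$$J(G_1)=\Phi\Bigl([r]_z\sum_{k=0}^s\binom sk w^{s-k}[\mu+k]_\theta\Bigr).$$
Multiply the inequality of Lemma 6 by $[r]_z[\mu]_\theta$. Since $[\mu]_\theta[k+1]_\theta\succeq[\mu+k]_\theta$, this gives $J(G_0)\succeq J(G_1)$. ∎

The second move applies when $u$ has too few non-neighbors for the first.

**Proposition 8.** *Let $R$ be a simple graph, let $X$ be a set of universal vertices of $R$, and let $u\notin X$. Let $B$ be the set of all vertices other than $u$ that are not adjacent to $u$ in $R$. Suppose that each vertex of $B$ has neighborhood exactly $X$. Let $A\subseteq D\subseteq X$ with $|A|=|B|$, and let $G=R*D$, with new vertex $v$. Then*
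$$J(G)\succeq J(G-vA+uB).$$

*Proof.* Write $A=\{a_1,\dots,a_s\}$ and $B=\{b_1,\dots,b_s\}$, and let $A_i$ and $B_i$ consist of the first $i$ elements. Put $H=G+uB$ and
$$P_i=(H-uB_{i-1})/ub_i,\qquad Q_i=(H-vA_{i-1})/va_i.$$
By (2),
$$J(H)=J(G)+\sum_{i=1}^sJ(P_i)=J(G-vA+uB)+\sum_{i=1}^sJ(Q_i).$$
So it suffices to prove $J(Q_i)\succeq J(P_i)$ for each $i$.

Let $R^+=R+uB$. Both $u$ and $a_i$ are universal in this simple graph, so exchanging them is an automorphism. Hence
$$Q_i=R^++a_i(D\setminus A_i)\ \cong\ R^++u(D\setminus A_i). \tag{7}$$
In $P_i$, call the contracted vertex $u$ and rename $v$ as $b_i$. This gives
$$P_i\ \cong\ R^+-uB_i-b_i(X\setminus D)+uX. \tag{8}$$

We pass from the right side of (7) to the right side of (8) by shifts.

1. Replace the edges $b_i(X\setminus D)$ by $u(X\setminus D)$. Lemma 4 applies because $u$ is universal and $b_i$ meets no parallel edges.
2. For $h=1,\dots,i$, replace the edge $b_hu$ by $a_hu$. Lemma 4 applies because $a_h\in D$ is still universal and $b_h$ meets no parallel edges.

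The edges added at $u$ are $u(D\setminus A_i)$, $u(X\setminus D)$ and $uA_i$, which together form $uX$. The resulting graph is therefore the right side of (8), and $J(Q_i)\succeq J(P_i)$. ∎

## 5. Proof of Theorem 1

### The inequality

Suppose that some connected simple graph $G$, of cycle rank $g$, fails to satisfy $J(G)\succeq J(L_g)$. Choose such a counterexample with the fewest vertices. Subject to that, make its minimum degree $d$ as small as possible. Subject to both, make $\sum_t\deg(t)^2$ as large as possible.

Any connected simple graph $G'$ of cycle rank $g$ with $J(G)\succeq J(G')$ is also a counterexample. Contracting a bridge preserves simplicity, cycle rank and $J$, so $G$ has no bridge. Since $G\ne K_1$, we have $d\ge2$.

Write $\Gamma(t)$ for the neighborhood of $t$ in $G$. We first make the standard reduction to threshold graphs, by showing that for distinct vertices $a,b$,
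$$\deg a\ge\deg b\quad\Longrightarrow\quad\Gamma(b)\subseteq\Gamma(a)\cup\{a\}. \tag{9}$$

Suppose first that $a$ and $b$ are at distance at most two, that $\deg a\ge\deg b$, and that $S=\Gamma(b)\setminus(\Gamma(a)\cup\{a\})$ is nonempty. The graph $G'=G-bS+aS$ is simple. It is connected because $a$ and $b$ remain at distance at most two. Since $a$ dominates $b$ in $G-bS$, Lemma 4 gives $J(G)\succeq J(G')$. The minimum degree of $G'$ is at most $d$, and its sum of squared degrees is larger than that of $G$. This contradicts the choice of $G$.

So (9) holds for pairs at distance at most two. Apply it to a vertex $a$ of maximum degree and each of its neighbors. Since $G$ is connected, it follows that $a$ is universal. All pairs are therefore at distance at most two, and (9) holds in general.

Let $v$ be a vertex of degree $d$. Put $D=\Gamma(v)$ and $R=G-v$, so that $G=R*D$. Let $X$ be the set of all universal vertices of $R$. By (9) with $b=v$, every vertex of $D$ is universal in $G$. Hence $D\subseteq X$.

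If $R$ were complete, then $G$ would be $L_g$. So $V(R)\setminus X$ is nonempty. Choose $u$ in this set with the largest degree in $G$, and let $B$ be its nonempty set of non-neighbors in $R$.

Every $b\in B$ has neighborhood exactly $X$ in $R$. Indeed, if $b$ had a neighbor $t\in V(R)\setminus X$, then (9) applied to $u$ and $t$ would make $b$ adjacent to $u$.

*Case 1: $|B|\ge d-1$.* Choose $B'\subseteq B$ with $|B'|=d-1$. Proposition 7 gives $J(G)\succeq J(R+uB')$. The graph $R+uB'$ is connected and simple, has cycle rank $g$, and has fewer vertices than $G$. This is a contradiction.

*Case 2: $1\le|B|\le d-2$.* Choose $A\subseteq D$ with $|A|=|B|$. Proposition 8 gives $J(G)\succeq J(G-vA+uB)$. The new graph is connected and simple, with the same numbers of vertices and edges as $G$. In it, $v$ has degree $d-|B|<d$. This is again a contradiction.

Thus $J(G)\succeq J(L_g)$ for every connected simple graph $G$ of cycle rank $g$.

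### The equality case

If contracting the bridges of $G$ gives $L_g$, then $J(G)=J(L_g)$.

Conversely, suppose $J(G)=J(L_g)$. The case $g=0$ is trivial, so write $g=\binom{k-1}2+j-1$ with $2\le j\le k$. After contracting bridges, we may assume that $G$ is bridgeless, with $n$ vertices and $m$ edges.

A connected bridgeless graph has $N_{m-1}=m$, so $h_1=m-g=n-1$. Since $L_g$ is also bridgeless, we get $n=k+1$. The two graphs therefore have the same $n$ and $m$, and hence the same numbers $N_i$.

Some set of $j$ edges disconnects $L_g$. Comparing $N_{m-j}$ shows that the same holds for $G$. So there is a nonempty proper vertex set $S$ of $G$ with at most $j$ edges leaving it. The graph $G$ has exactly $k-j$ non-adjacent pairs, so
$$|S|\,(k+1-|S|)\le j+(k-j)=k.$$
This forces one side of the cut to be a single vertex, and every non-adjacent pair to contain that vertex. Hence $G\cong L_g$. ∎

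## 6. Proof of Theorem 2

For an edge set $A$, let $\nu(A)$ be the dimension of its cycle space. Let $M(G)$ count the edge sets of $G$ with $|A|=9$ and $\nu(A)\ge4$. We claim that for $G,H\in\mathcal C_{n,m}$ with $n\ge10$,
$$H\le_T G\quad\Longrightarrow\quad M(H)\ge M(G). \tag{10}$$

Put $x=1+\xi$ and $y=1+\eta$. Then $x+y-xy=1-\xi\eta$ and
$$T_G=\sum_{A\subseteq E(G)}\xi^{\,n-1-|A|+\nu(A)}\eta^{\nu(A)}.$$
The coefficient of $\xi^{n-7}\eta^3$ in the power series $T_G/(1-\xi\eta)$ counts the sets with $|A|=9$ and $\nu(A)\le3$. It therefore equals $\binom m9-M(G)$. If $H\le_T G$, then $(T_G-T_H)/(1-\xi\eta)=P(1+\xi,1+\eta)$ has nonnegative coefficients. This proves (10).

Now take $n=g+2$ and $m=2g+1$. Let $G$ be the book graph, which consists of $g$ triangles sharing one edge. Any four of these triangles form a set of nine edges with $\nu=4$, so
$$M(G)\ge\binom g4.$$

Next let $A$ be a set counted by $M(L_{n,m})$, and let $C$ be the union of the cycles in $A$. Suppose that $C$ has $t$ vertices and $c$ components. Then $C$ has $t-c+\nu(A)\le9$ edges, so $t-c\le5$. Every component has at least three vertices, so $c\le2$.

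If $c=1$, then $t\ge5$, because $K_4$ has cycle rank $3$. If $c=2$, then $t\ge7$, because two disjoint triangles have $\nu=2$. In both cases $t\ge2c+3$.

The subgraph $C$ lies in $L_g$, which has $O(\sqrt g)$ vertices. For each of the boundedly many triples $(t,c,\nu)$, there are $O(g^{t/2})$ choices for $C$. There are $O(g^{9-t+c-\nu})$ choices for the remaining edges of $A$. The total exponent is
$$9-\nu+c-\tfrac t2\le\tfrac72.$$
Hence $M(L_{n,m})=O(g^{7/2})$. By (10), there is a constant $g_0$ such that $L_{n,m}\not\le_T G$ for all $g\ge g_0$.

For $n>g+2$, attach $n-g-2$ pendant edges to both graphs. This multiplies the difference of their Tutte polynomials by $x^{n-g-2}$. Since $x$ is coprime to $x+y-xy$, the relation $\le_T$ still fails. So the balloon is not Tutte-minimum when $g_0\le g\le n-2$.

Finally, suppose that some $H$ is Tutte-minimum in such a class. Setting $x=1$ gives $J(L_{n,m})\succeq J(H)$. By Theorem 1, equality holds, and contracting the bridges of $H$ gives $L_g$. Then $T_H=T_{L_{n,m}}$, so the balloon is also Tutte-minimum. This is a contradiction. ∎

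## References

1. F. T. Boesch, A. Satyanarayana and C. L. Suffel, Least reliable networks and the reliability domination, *IEEE Trans. Commun.* 38 (1990), 2004–2009.
2. Z. R. Bogdanowicz, Undirected simple connected graphs with minimum number of spanning trees, *Discrete Math.* 309 (2009), 3074–3082.
3. D. Dhar, Self-organized critical state of sandpile automaton models, *Phys. Rev. Lett.* 64 (1990), 1613–1616.
4. P. Gaydarov and S. Hopkins, Parking functions and tree inversions revisited, *Adv. in Appl. Math.* 80 (2016), 151–179; arXiv:1506.03470.
5. N. Kahl, Extremal graphs for the Tutte polynomial, *J. Combin. Theory Ser. B* 152 (2022), 121–152.
6. N. Kahl and K. Luttrell, On maximum graphs in Tutte polynomial posets, arXiv:2410.01120.
7. A. K. Kelmans, On graphs with randomly deleted edges, *Acta Math. Acad. Sci. Hungar.* 37 (1981), 77–88.
8. C. Merino López, Chip firing and the Tutte polynomial, *Ann. Comb.* 1 (1997), 253–259.
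9. D. Perkinson, Q. Yang and K. Yu, $G$-parking functions and tree inversions, *Combinatorica* 37 (2017), 269–282.
10. L. Petingi, J. T. Saccoman and L. Schoppmann, Uniformly least reliable graphs, *Networks* 27 (1996), 125–131.
11. P. Romero, Characterization of locally most split reliable graphs, arXiv:2503.15453 (2025).
12. A. Satyanarayana, L. Schoppmann and C. L. Suffel, A reliability-improving graph transformation with applications to network reliability, *Networks* 22 (1992), 209–216.
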